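\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}

\title{\sc A Short Proof of the Localizing Estimate for some Stationary Nonlinear Schr\"odinger Equations}
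\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B\'egout and D\'iaz showed that a solution of a stationary Schr\"odinger equation with a sublinear complex nonlinearity vanishes on an explicit smaller ball inside any ball where the source is zero. We give a short and self-contained proof of their theorem. One test function leads to a first order differential inequality for a $C^1$ function, which is solved by separating variables. No integral over a sphere and no trace inequality is used. The resulting estimate is stronger than the original one: the loss of radius is controlled by the smaller of the two local energies, and no auxiliary parameter has to be optimized.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

We consider the equation
\begin{equation}
\label{snls}
-\vi\Delta u+a|u|^{-(1-m)}u+bu=F(x), \quad\text{in } \Omega,
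\end{equation}
where $\Omega\subseteq\R^N$ is open, $0<m<1$ and $(a,b)\in\C^2$. For purely imaginary $b$, it describes the standing waves of a forced Schr\"odinger equation. Since the nonlinearity is not Lipschitz continuous at the origin, a nonzero solution may vanish on an open set. The main result of B\'egout and D\'iaz \cite[Theorem~2.1]{BD12}, recalled below as Theorem~\ref{thmBD}, estimates the size of this set. The purpose of this paper is to prove it in a simpler way.

No comparison principle is available for general complex coefficients. The proof in \cite{BD12} adapts the local energy method of Antontsev \cite{An} and of D\'iaz and V\'eron \cite{DV}, for which we refer to the monograph \cite{ADS}. A limit of cutoff functions bounds the energy in almost every ball by a flux through its boundary. The flux is estimated by the interpolation-trace inequality of \cite{DV}. Splitting the exponents and applying Young's inequality then produces a family of differential inequalities, indexed by a parameter $\tau$. The later paper \cite{BD14} takes the flux inequality as its hypothesis and follows the same route. An estimate of the same form is given for $m=0$ in \cite{BD25}.

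We work instead with the weighted energy
\[
J(\rho)=\int(\rho-|x-x_0|)_+\big(|\nabla u|^2+|u|^{m+1}\big)\dd x,
\]
whose derivative is the usual energy in $B(x_0,\rho)$. The equation bounds $J$ by a volume integral, and an elementary interpolation inequality in the ball bounds that integral in terms of $J'$. This gives $J'\ge f(J)$ for a function $f$ such that $1/f$ is integrable on the whole of $(0,\infty)$. Hence $J$ cannot stay positive and finite on a long interval.

Several ingredients are borrowed. Energies weighted by powers of a distance were used to prove compactness of the support by Bernis \cite{Be}. The way we combine real and imaginary parts (Lemma~\ref{lemt}) is that of \cite[Lemma~7.3]{BD12}. Lemma~\ref{lemint} is a classical form of the Gagliardo--Nirenberg inequality \cite{Ni}. Both lemmas are proved here in a few lines. What we have not found in earlier work is the choice of the interpolation scale in Step~2 of Section~\ref{proofs}. It treats the two energies at once, removes the parameter $\tau$, and gives the stronger Theorem~\ref{thmmain}.

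Here is a special case of what follows from that theorem.

\begin{thm}
\label{thmA}
Let $0<m<1$, $a\in\R\setminus\{0\}$, $\beta>0$ and $F\in L^\frac{m+1}{m}(\Omega)$. Every solution $u\in H^1_0(\Omega)\cap L^{m+1}(\Omega)$ of
\[
-\vi\Delta u+a|u|^{-(1-m)}u+\vi\beta u=F(x), \quad\text{in } \Omega,
\]
vanishes almost everywhere on the set where
\[
\dist(x,\supp F)>C(N,m,a)\|F\|_{L^\frac{m+1}{m}(\Omega)}^\frac{1-m^2}{mk},
\qquad k=2(1+m)+N(1-m).
\]
\end{thm}

This contains the assertions on the support in \cite[Theorems~1.1 and~1.2]{BD12}. We do not revisit the existence and uniqueness results of that paper, nor its Theorem~3.1 on sources which vanish to high order at a sphere.

\section{Notations and general versions of the main results}
\label{nota}

Functions are complex-valued. We write $r_+=\max\{r,0\}$ and $B_\Omega(x_0,\rho)=\Omega\cap B(x_0,\rho)$, and $\omega_N$ is the volume of the unit ball of $\R^N$. The following exponents are fixed throughout:
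\[
p=m+1,\qquad k=2(1+m)+N(1-m),\qquad \nu=\frac kp>2,\qquad \alpha=N\Big(\frac1p-\frac12\Big).
\]
Note that $1+\alpha=\frac{k}{2p}$.

\begin{defi}
Let $F\in L^1_\loc(\Omega)$. A \emph{local weak solution} is a function $u\in H^1_\loc(\Omega)$ which satisfies \eqref{snls} in $\Dr'(\Omega)$, the nonlinear term being $0$ where $u=0$. It is a \emph{global weak solution} if moreover $u\in H^1_0(\Omega)\cap L^p(\Omega)$.
\end{defi}

Let $\A=\C\setminus\{\vi s;\ s\le0\}$. As in \cite{BD12}, the coefficients satisfy
\begin{equation}
\label{ab}
a\in\A,\quad b\in\A\cup\{0\},\quad\text{and}\quad
\Im(b)>\frac{\Re(b)}{\Re(a)}\Im(a)\ \text{ whenever } \Re(a)\Re(b)<0.
\end{equation}
Fix any $\delta>0$ and, when the denominators are nonzero, set
\[
M_a=1+\frac{|\Im(a)|+\delta}{|\Re(a)|},\qquad M_b=1+\frac{|\Im(b)|}{|\Re(b)|}.
\]
The constants $L$ and $M$ of \cite{BD12} are the following.
\begin{enumerate}
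\item[(I)] If $\Im(a)<0$ and $\Re(a)\Re(b)\ge0$, then $L=\delta$. Here $M=M_a$ if $\Im(b)\ge0$, and $M=\max\{M_a,M_b\}$ if $\Im(b)<0$.
\item[(II)] If $\Im(a)=0$, $\Im(b)\ge0$ and $\Re(a)\Re(b)\ge0$, then $L=|\Re(a)|$ and $M=2$.
\item[(III)] If $\Im(a)>0$ and $\Im(b)\ge0$, then $L=\Im(a)$ and $M=2$. (When also $\Re(a)\Re(b)<0$, the definition in \cite{BD12} allows $M=M_b$ as well. We only use $M\ge1$ in this case.)
\item[(IV)] Otherwise, $L=\Im(a)-\frac{\Re(a)}{\Re(b)}\Im(b)$ and $M=M_b$.
\end{enumerate}
In Case~(IV), either $\Re(a)\Re(b)<0$, or $\Re(a)\Re(b)\ge0$ and $\Im(b)<0\le\Im(a)$. In both situations, \eqref{ab} gives $\Re(b)\ne0$ and $L>0$. Thus $L>0$ and $M\ge1$ in all cases, and we set
\[
\Lambda=M\max\Big\{1,\frac1L\Big\}\ge1.
\]

\begin{ass}
\label{ass}
The set $\Omega\subseteq\R^N$ is open, $0<m<1$, the pair $(a,b)$ satisfies \eqref{ab}, $F\in L^1_\loc(\Omega)$, and $u$ is a local weak solution of \eqref{snls}. The point $x_0\in\Omega$ and the radius $\rho_0>0$ are such that $F=0$ a.e.\ in $B_\Omega(x_0,\rho_0)$. If $\rho_0>\dist(x_0,\partial\Omega)$, then $u\in H^1_0(\Omega)$.
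\end{ass}

The two local energies are
\[
E(\rho)=\int_{B_\Omega(x_0,\rho)}|\nabla u|^2\dd x,\qquad P(\rho)=\int_{B_\Omega(x_0,\rho)}|u|^p\dd x.
\]
The second one is denoted by $b(\rho)$ in \cite{BD12}. They are finite for $\rho<\rho_0$, and we allow them to be infinite at $\rho_0$.

\begin{thm}[B\'egout and D\'iaz]
\label{thmBD}
There is $C=C(N,m)>0$ such that, under Assumption~\ref{ass}, $u=0$ a.e.\ in $B_\Omega(x_0,\rho_{\max})$, where
\begin{multline*}
\rho_{\max}^\nu=\bigg(\rho_0^\nu-CM^2\max\Big\{1,\frac1{L^2}\Big\}\max\{\rho_0^{\nu-1},1\}\\
\times\min_{\tau\in\left(\frac{m+1}2,1\right]}
\frac{E(\rho_0)^{\gamma(\tau)}\max\{P(\rho_0)^{\mu(\tau)},P(\rho_0)^{\eta(\tau)}\}}{2\tau-(1+m)}\bigg)_+
\end{multline*}
and
\[
\gamma(\tau)=\frac{2\tau-(1+m)}k,\qquad \mu(\tau)=\frac{2(1-\tau)}k,\qquad \eta(\tau)=\frac{1-m}{1+m}-\gamma(\tau).
\]
\end{thm}

We shall deduce it from the following statement.

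\begin{thm}
\label{thmmain}
There is $C_0=C_0(N,m)>0$ such that, under Assumption~\ref{ass}, $u=0$ a.e.\ in $B_\Omega(x_0,\rho_\star)$, where
\begin{equation}
\label{rhostar}
\rho_\star=\Big(\rho_0-C_0\Lambda\min\{E(\rho_0),P(\rho_0)\}^\frac{1-m}k\Big)_+.
\end{equation}
\end{thm}

\begin{rmk}
No other exponent is possible in \eqref{rhostar}. For $a=\vi$, $b=0$ and $F=0$, a positive multiple of $|x|^\frac2{1-m}$ solves \eqref{snls} in $\R^N$ and vanishes on no ball. With $x_0=0$, both of its energies are constant multiples of $\rho_0^{k/(1-m)}$. Any other exponent would therefore give $\rho_\star>0$, either for small or for large $\rho_0$.
\end{rmk}

\section{Spatial localization property}
\label{local}

For global solutions, Theorem~\ref{thmmain} confines the support to an explicit neighborhood of $\supp F$.

\begin{cor}
\label{corsupp}
Let $0<m<1$, let $(a,b)$ satisfy \eqref{ab}, let $F\in L^1_\loc(\Omega)$ and let $u$ be a global weak solution of \eqref{snls}. Then $u=0$ a.e.\ on $\{x\in\Omega;\ \dist(x,\supp F)>d\}$, where
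\[
d=C_0\Lambda\min\big\{\|\nabla u\|_{L^2(\Omega)}^2,\|u\|_{L^p(\Omega)}^p\big\}^\frac{1-m}k.
\]
If $F\in L^\frac pm(\Omega)$, then $d\le C_0\Lambda\big(\Lambda\|F\|_{L^{p/m}(\Omega)}\big)^\frac{1-m^2}{mk}$.
\end{cor}

In particular, $\supp u$ is bounded whenever $\supp F$ is, and it lies in any prescribed $\eps$-neighborhood of $\supp F$ once $F$ is small enough. This recovers \cite[Theorems~3.5 and~3.6]{BD12}. Theorem~\ref{thmA} is an instance of Case~(II), with $L=|a|$ and $M=2$.

\section{Proofs of the localization properties}
\label{proofs}

We begin with two elementary lemmas.

\begin{lem}
\label{lemt}
If $(a,b)$ satisfies \eqref{ab}, there is $t\in\R$ such that
\[
1+|t|\le M,\qquad \Im(a)+t\,\Re(a)\ge L,\qquad \Im(b)+t\,\Re(b)\ge0.
\]
\end{lem}

\begin{proof}
In Cases~(I) and~(II) we have $\Re(a)\ne0$, and we take $t=(M-1)\sign\Re(a)$. By the definition of $M$,
\[
t\,\Re(a)=(M-1)|\Re(a)|\ge L-\Im(a),\qquad t\,\Re(b)=(M-1)|\Re(b)|\ge-\Im(b).
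\]
In Case~(III), take $t=0$. In Case~(IV), $t=-\Im(b)/\Re(b)$ gives three equalities.
\end{proof}

\begin{lem}
\label{lemint}
Let $B\subset\R^N$ be a ball of radius $\rho$, let $v\in H^1(B)$ and let $0<\eps\le\frac\rho2$. Then, with $c=2^{N/2}\max\{2,\omega_N^{-\alpha/N}\}$,
\[
\|v\|_{L^2(B)}\le c\big(\eps\|\nabla v\|_{L^2(B)}+\eps^{-\alpha}\|v\|_{L^p(B)}\big).
\]
\end{lem}

\begin{proof}
By density, we may take $v\in C^1(\ovl B)$. All norms are over $B$. For $y\in B$ and $0\le s\le\frac12$, the map $x\mapsto(1-s)x+sy$ sends $B$ into $B$ and has Jacobian at least $2^{-N}$. Composition with it therefore multiplies $L^q$ norms by at most $2^{N/q}$. Set $\sigma=\eps/\rho$ and
\[
w(x)=\frac1{|B|}\int_Bv\big((1-\sigma)x+\sigma y\big)\dd y.
\]
Since $|v(x)-w(x)|\le\frac{2\rho}{|B|}\int_B\int_0^\sigma|\nabla v((1-s)x+sy)|\dd s\dd y$, Minkowski's inequality gives
\[
\|v-w\|_2\le2^{1+N/2}\eps\|\nabla v\|_2.
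\]
It also gives $\|w\|_p^p\le2^N\|v\|_p^p$. Finally, $w(x)$ is the mean of $v$ over a ball of radius $\eps$ contained in $B$, so that $\|w\|_\infty\le(\omega_N\eps^N)^{-1/p}\|v\|_p$. Hence
\[
\|w\|_2^2\le\|w\|_\infty^{2-p}\|w\|_p^p\le2^N\omega_N^{-2\alpha/N}\eps^{-2\alpha}\|v\|_p^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Extend $u$ by $0$ outside $\Omega$, and write $B_\rho=B(x_0,\rho)$. For $0<\rho<\rho_0$, either $\ovl{B_\rho}\subset\Omega$ or $u\in H^1_0(\Omega)$. In both cases, $u$ is the limit in $H^1(B_\rho)$ of a sequence $(u_n)\subset\Dr(\Omega)$. Set $H=E+P$ and
\[
J(\rho)=\int(\rho-|x-x_0|)_+\big(|\nabla u|^2+|u|^p\big)\dd x=\int_0^\rho H(s)\dd s,
\]
where the second equality is Fubini's Theorem. Since $H$ is continuous, $J\in C^1([0,\rho_0))$ and $J'=H$.

\medskip\noindent
\textbf{Step 1.} For every $\rho\in(0,\rho_0)$,
\begin{equation}
\label{step1}
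J(\rho)\le\Lambda E(\rho)^\frac12\|u\|_{L^2(B_\rho)}.
\end{equation}
Let $\phi(x)=(\rho-|x-x_0|)_+$. The function $\phi\,\ovl{u_n}$ is Lipschitz continuous, with compact support in the open set $B_\Omega(x_0,\rho_0)$ where $F=0$. So we may use it as a test function in \eqref{snls}. As $|u|^m\in L^2(B_\rho)$, we may let $n\to\infty$, and we get
\[
\vi\int\phi|\nabla u|^2\dd x+a\int\phi|u|^p\dd x+b\int\phi|u|^2\dd x=-\vi\int\ovl u\,\nabla u\cdot\nabla\phi\dd x.
\]
Apply to both sides the map $z\mapsto\Im(z)+t\,\Re(z)$, with $t$ given by Lemma~\ref{lemt}. This map is bounded by $M|z|$, and $|\nabla\phi|\le1$, so
\[
\int\phi\big(|\nabla u|^2+L|u|^p\big)\dd x\le M\int_{B_\rho}|u||\nabla u|\dd x.
\]
The Cauchy--Schwarz inequality gives \eqref{step1}.

\medskip\noindent
\textbf{Step 2.} Fix a real number $G>\min\{E(\rho_0),P(\rho_0)\}$. (If there is none, then $\rho_\star=0$ and there is nothing to prove.) Set $\ell=G^\frac{1-m}k$ and $K=2c\Lambda$. We claim that at every $\rho\in[2\ell,\rho_0)$ where $H>0$,
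\begin{equation}
\label{step2}
J\le K\min\{G,H\}^\frac pk\,H^{1-\frac{2m}k}.
\end{equation}
Let $g=\min\{G,H\}$. Both $E$ and $P$ are at most $H$, and one of them is at most $g$. Since $\frac12<\frac1p$ and $g\le H$, it follows that $E^\frac12P^\frac1p\le g^\frac12H^\frac1p$. Choose
\[
\eps=g^\frac pkH^{-\frac{2m}k}\le g^\frac{1-m}k\le\ell\le\frac\rho2.
\]
By \eqref{step1} and Lemma~\ref{lemint},
\[
J\le c\Lambda\big(\eps H+\eps^{-\alpha}g^\frac12H^\frac1p\big).
\]
The two terms in parentheses are equal, because $\eps^{1+\alpha}=\eps^\frac k{2p}=g^\frac12H^{-\frac mp}$. So $J\le K\eps H$, which is \eqref{step2}.

\medskip\noindent
\textbf{Step 3.} Conclusion. Let $r>0$ be such that $r+2\ell<\rho_0$, and suppose that $u$ does not vanish a.e.\ in $B_r$. Then $H$ and $J$ are positive on $(r+2\ell,\rho_0)$. On this interval, set $y=J/(K\ell G)$ and $h=H/G=K\ell y'$. Inequality \eqref{step2} reads
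\[
y\le\min\big\{h^{1+\frac{1-m}k},\,h^{1-\frac{2m}k}\big\},
\]
that is,
\[
K\ell y'\ge f(y),\qquad\text{where } f(s)=\max\big\{s^\frac k{k+1-m},\,s^\frac k{k-2m}\big\}.
\]
The first exponent in $f$ is less than $1$ and the second is greater than $1$. Dividing by $f(y)$ and integrating over the interval, we obtain
\[
\rho_0-r-2\ell\le K\ell\int_0^\infty\frac{\mathrm{d}s}{f(s)}=K\ell\Big(\frac k{1-m}+\frac k{2m}\Big).
\]
As $\Lambda\ge1$, this implies $r\ge\rho_0-C_0\Lambda\ell$, with
\[
C_0=2+\frac{ck(1+m)}{m(1-m)}.
\]
Consequently, $u=0$ a.e.\ in $B_r$ whenever $0<r<\rho_0-C_0\Lambda\ell$. It remains to let $G$ decrease to $\min\{E(\rho_0),P(\rho_0)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBD}]
Let $G_0=\min\{E(\rho_0),P(\rho_0)\}$. If $G_0=0$, then $\rho_\star=\rho_0$ and we are done. Otherwise, let $\tau\in\left(\frac{m+1}2,1\right]$. The exponents $\gamma(\tau)$ and $\mu(\tau)$ are nonnegative with sum $\frac{1-m}k$, and $0<2\tau-(1+m)<1$. Hence
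\[
G_0^\frac{1-m}k\le E(\rho_0)^{\gamma(\tau)}P(\rho_0)^{\mu(\tau)}
\le\frac{E(\rho_0)^{\gamma(\tau)}\max\{P(\rho_0)^{\mu(\tau)},P(\rho_0)^{\eta(\tau)}\}}{2\tau-(1+m)}.
\]
On the other hand, by convexity and since $\Lambda\ge1$,
\[
\rho_0^\nu-\rho_\star^\nu\le\nu\rho_0^{\nu-1}(\rho_0-\rho_\star)\le\nu C_0\Lambda^2\max\{\rho_0^{\nu-1},1\}\,G_0^\frac{1-m}k.
\]
Since $\Lambda^2=M^2\max\{1,L^{-2}\}$, the choice $C=\nu C_0$ gives $\rho_{\max}\le\rho_\star$, and Theorem~\ref{thmmain} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corsupp}]
If $x_0\in\Omega$ and $d<\rho_0<\dist(x_0,\supp F)$, then $\rho_\star\ge\rho_0-d>0$. So $u$ vanishes near $x_0$, which proves the first assertion. If $F\in L^{p/m}(\Omega)$, Step~1 can be carried out for any center and any $\rho>0$, keeping the term $\int\phi F\ovl u\dd x$. With norms taken over $\Omega$, it gives
\[
J(\rho)\le\Lambda\big(\|\nabla u\|_2\|u\|_2+\rho\|F\|_{p/m}\|u\|_p\big).
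\]
Dividing by $\rho$ and letting $\rho\to\infty$, we get $\|u\|_p^p\le\Lambda\|F\|_{p/m}\|u\|_p$. Thus $\|u\|_p^m\le\Lambda\|F\|_{p/m}$, and the bound on $d$ follows.
\end{proof}

\begin{rmk}
The equation enters the proof of Theorem~\ref{thmmain} only through \eqref{step1}. This inequality also follows by integrating, with respect to the radius, the flux inequality assumed in \cite[Theorem~2.1]{BD14}. So Steps~2 and~3 prove that theorem as well when its constant $M$ is at least $1$, with the larger radius $\rho_\star$.
\end{rmk}

\end{document}
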